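\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rquestion}{Research Question}

\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\sol}{sol}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sD}{\mathbb D}
\newcommand{\sE}{\mathbb E}
\newcommand{\sG}{\mathbb G}
\newcommand{\sH}{\mathbb H}
\newcommand{\sI}{\mathbb I}
\newcommand{\sJ}{\mathbb J}
\newcommand{\tup}[1]{\mathbf{#1}}

\title{Constraint Satisfaction Problems over Reducts of Finitely Bounded
Homogeneous Structures: the Full Dichotomy between FO and L-hard}
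\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bodirsky-Pinsker conjecture concerns the Constraint Satisfaction Problems
(CSPs) of first-order reducts of finitely bounded homogeneous structures.
Dorochko and Wrona showed that such a CSP is first-order definable or L-hard,
provided that the underlying homogeneous structure is a model-complete core and
the template keeps all of its relations.

We remove both assumptions, so that the dichotomy holds in the entire scope of
the conjecture. More generally, it holds for every CSP in SNP whose template has
singly exponential orbit growth. We also give an algorithm that decides which
case occurs for a given reduct, and we show that the dichotomy fails without
finite boundedness. The proof combines implications with a count of orbits and
with the partite construction from Ramsey theory.
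\end{abstract}

{\small\noindent\textit{Keywords:} constraint satisfaction problems, first-order
reducts, finitely bounded homogeneous structures, finite duality, L-hardness,
partite construction}

\section{Introduction}

For a relational structure $\sA$ with a finite signature, $\csp(\sA)$ asks whether
a given finite structure has a homomorphism to $\sA$. When $\sA$ is finite, this
problem is in P or NP-complete, as conjectured by Feder and Vardi~\cite{FV} and
proved by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. Infinite templates can behave
much worse, even when they are $\omega$-categorical~\cite{BG,BBHS}. The following
conjecture~\cite{BPP} describes a class of infinite templates that are expected to
behave like finite ones.

\begin{conjecture}[\textbf{Bodirsky-Pinsker}]\label{conj:BP}
If $\sA$ has a finite signature and is a first-order reduct of a finitely bounded
homogeneous structure, then $\csp(\sA)$ is in P or NP-complete.
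\end{conjecture}

Finite templates satisfy a second dichotomy at the bottom of the complexity scale.
Larose and Tesson~\cite{LT}, building on~\cite{LLT}, proved that their CSPs are
first-order definable or L-hard. Dorochko and Wrona~\cite{DW} recently carried this
over to a part of the scope of Conjecture~\ref{conj:BP}. To our knowledge, theirs
is the most general result of this kind so far.

\begin{theorem}[\textbf{Dorochko-Wrona}]\label{thm:DW}
Suppose that $\sB$ is a finitely bounded homogeneous model-complete core, and that
$\sA$ expands $\sB$ by finitely many first-order definable relations. Then
$\csp(\sA)$ is first-order definable or L-hard under first-order reduction.
\end{theorem}

They point out two obstacles to treating all reducts. Their proof needs $\sA$ and
$\sB$ to have the same automorphisms. Moreover, one does not know in general that
passing to the model-complete core stays within the scope of the conjecture; this is
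known when $\sB$ is Ramsey~\cite{MP}. We prove the dichotomy with no additional
assumption.

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
Let $\sA$ be a finite-signature first-order reduct of a finitely bounded homogeneous
structure. Then exactly one of the following holds.
\begin{itemize}
\item $\csp(\sA)$ is L-hard under first-order reduction.
\item $\sA$ has finite duality, and so $\csp(\sA)$ is first-order definable and in
$\mathrm{AC}^0$.
\end{itemize}
\end{theorem}

Only two properties of reducts enter the proof.

\begin{theorem}\label{thm:general}
Let $\sA$ be a structure with a finite signature such that $\csp(\sA)$ is in SNP and,
for some $k$, the number of orbits of $n$-tuples in $\sA$ is $2^{O(n^k)}$. Then the
conclusion of Theorem~\ref{thm:main} holds for $\sA$.
\end{theorem}

The two cases can be told apart effectively.

\begin{theorem}\label{thm:decide}
There is an algorithm which, given the bounds of a finitely bounded homogeneous
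structure $\sB$ and quantifier-free definitions of a finite-signature reduct $\sA$ of
$\sB$, decides whether $\csp(\sA)$ is first-order definable.
\end{theorem}

\begin{example}
The structure $(\mathbb Q;\neq)$ is a reduct of $(\mathbb Q;<)$. Its CSP is
first-order definable, while the CSP of $(\mathbb Q;\neq,<)$ is L-hard. Thus
Theorem~\ref{thm:main} does not follow from Theorem~\ref{thm:DW} by putting the
relations of $\sB$ back. Among the problems covered by Theorem~\ref{thm:main} are
all CSPs expressible in guarded monotone SNP, since these are CSPs of reducts of
finitely bounded homogeneous structures~\cite{BKS}.
\end{example}

\subsection{Proof strategy}

\paragraph{Types and implications.}
We work with the minimal non-empty relations that have equality-free primitive
positive definitions in $\sA$, and call them \emph{types}. They do the job of the
orbits of a model-complete core. As in~\cite{DW}, a \emph{balanced implication}
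gives L-hardness. The task is to prove finite duality when there is none.

\paragraph{Proof sketch for Theorem~\ref{thm:general}.}
Assume that there is no balanced implication. There are three steps.
\begin{enumerate}
\item Types are determined by their projections to $k$ variables, since otherwise
there would be too many orbits. From this we deduce that minimal unsatisfiable
instances have bounded diameter, also relative to a set of variables of fixed type.
\item Every instance $\sD$ has a cover that looks locally like a tree, up to
homomorphisms, and whose satisfiability implies that of $\sD$. The cover comes from
Ramsey theory. This is the only step that uses SNP.
\item If all small parts of $\sD$ are satisfiable, then so is the cover. Otherwise
the first step would give a system of short disjoint walks that no tree-like
structure can accommodate.
\end{enumerate}

\paragraph{Related ideas in other papers.}
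Balanced implications, and the idea of narrowing an instance at a sink of the
implication graph (Lemma~\ref{lem:select}), are taken from~\cite{DW}. We adapt them
to types and do not use Theorem~\ref{thm:DW} itself. Unravelling is the usual way to
describe local consistency~\cite{FV,BD}, and the diameter of obstructions is central
in~\cite{LLT}. The count in Lemma~\ref{lem:arity} is in the spirit of
$n$-dependence in model theory~\cite{CPT}. Lemma~\ref{lem:cover} is a version of the
partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR89}, in the iterated
form due to Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}; see
also~\cite[Theorem~6.8]{Hub}. We prove the version we need. The third step adapts
the splitter game of Grohe, Kreutzer and Siebertz~\cite{GKS} and uses weak
reachability~\cite{KY}. Arguments that play minimal models against sparsity go back
to~\cite{AG,ADK}. The rules in Section~\ref{sect:decide} are a form of the canonical
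functions of~\cite{BPT}.

\subsection{Significance}

Theorem~\ref{thm:main} is a complexity dichotomy with exactly the scope of
Conjecture~\ref{conj:BP}. It needs no Ramsey expansion of $\sB$, because the Ramsey
argument is applied to instances. Finite boundedness cannot be omitted
(Proposition~\ref{prop:henson}). First-order definability was known to be decidable
for finite templates~\cite{LLT}, for MMSNP~\cite{FKL} and for guarded monotone
SNP~\cite{BPR}. Theorem~\ref{thm:decide} gives decidability for all reducts, although
without the complexity bounds obtained in those papers.

\subsection{Organization of the paper}

Section~\ref{sect:prelim} fixes the notation. Section~\ref{sect:impl} contains the
hardness result and the first step. The other two steps, and the proofs of
Theorems~\ref{thm:main} and~\ref{thm:general}, are in Section~\ref{sect:duality}.
Theorem~\ref{thm:decide} is proved in Section~\ref{sect:decide}.

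\section{Preliminaries}\label{sect:prelim}

Put $[n]=\{1,\dots,n\}$. For background we refer to~\cite{Bod}.

\subsection{Structures and formulae}

Structures are at most countable, and signatures are finite and relational, with
positive arities. The domain of $\sA$ is $A$, and $\sA[X]$ is the substructure
induced on $X$. \emph{Orbits} are taken under the automorphism group. A structure
$\sB$ is \emph{homogeneous} if every isomorphism between finite substructures extends
to an automorphism. It is \emph{finitely bounded} if there are finitely many finite
structures, the \emph{bounds}, such that a finite structure embeds into $\sB$ exactly
when no bound embeds into it. A \emph{first-order reduct} of $\sB$ has domain $B$ and
relations that are first-order definable in $\sB$. If $\sB$ is homogeneous, the
definitions can be taken quantifier-free.

\subsection{CSPs and SNP}

Let $\tau$ be the signature of $\sA$. An \emph{instance} is a finite
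$\tau$-structure $\sI$. Its elements are \emph{variables}, the tuples in its
relations are \emph{constraints}, and homomorphisms to $\sA$ are \emph{solutions}.
Two variables are \emph{adjacent} if they occur in a common constraint. We call $\sI$
\emph{$m$-satisfiable} if $\sI[U]$ has a solution whenever $|U|\le m$. The structure
$\sA$ has \emph{finite duality} if, for some $m$, all $m$-satisfiable instances are
satisfiable. In that case $\csp(\sA)$ is clearly first-order definable.

The problem $\csp(\sA)$ is in \emph{SNP} if there are a signature
$\tau'\supseteq\tau$ and a universal $\tau'$-sentence $\Phi$ such that an instance is
satisfiable exactly when it has an expansion satisfying $\Phi$. We write $\ell$ for
an upper bound on the number of variables of $\Phi$ (in prenex form) and on the
arities in $\tau'$. The following is well known.

\begin{observation}\label{obs:reduct}
A finite-signature first-order reduct $\sA$ of a finitely bounded homogeneous
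structure $\sB$ satisfies the assumptions of Theorem~\ref{thm:general}.
\end{observation}

\begin{proof}
Let $\sB$ have $s$ relations, of arities at most $k$, where $k\ge2$. The orbit of an
$n$-tuple in $\sB$ is determined by the atomic formulae it satisfies. So $\sB$, and
hence $\sA$, has at most $2^{(s+1)n^k}$ orbits of $n$-tuples. For $\tau'$, add to
$\tau$ new symbols for the relations of $\sB$ and a binary symbol $\approx$. The
sentence $\Phi$ says that $\approx$ is a congruence for the new relations, that no
bound embeds into the quotient, and that every constraint satisfies its
quantifier-free definition with $\approx$ in place of equality.
\end{proof}

From now on we assume that $\sA$ has at most
\begin{equation}\label{eq:growth}
o_n:=2^{Cn^k}
\end{equation}
orbits of $n$-tuples for every $n$, where $C,k\ge1$ are fixed integers.

\subsection{Definable relations and types}

Let $X$ be a finite set. A relation $R\subseteq A^X$ is \emph{definable} if it is the
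set of restrictions to $X$ of the solutions of some instance whose variables include
$X$. These are the efpp-definable relations of~\cite{DW}; note that equality need not
be definable. Definable relations are closed under bijective renaming of variables,
under \emph{projections} $R|_Y$, and under \emph{joins}
\[
R\wedge R'=\{h\in A^{X\cup X'} : h|_X\in R,\ h|_{X'}\in R'\}.
\]
They are unions of orbits, so there are finitely many on each $X$.

\begin{definition}[Type]
A \emph{type} on $X$ is a minimal non-empty definable relation on $X$. For a
definable $R$, let $[R]$ be the set of types contained in $R$. Sets of the form $[R]$
are called \emph{definable sets}.
\end{definition}

\begin{observation}\label{obs:types}
Let $R$ and $R'$ be definable relations on $X$ and $X'$, and let $Y\subseteq X$.
\begin{enumerate}[label=(T\arabic*)]
\item A type on $X$ is contained in $R$ or disjoint from it, and $[R]$ is empty only
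if $R$ is. There are at most $o_{|X|}$ types on $X$.
\item Projections of types are types, and $[R|_Y]=\{p|_Y:p\in[R]\}$.
\item A type $p$ on $X\cup X'$ is in $[R\wedge R']$ if and only if $p|_X\in[R]$ and
$p|_{X'}\in[R']$.
\item \textup{(Amalgamation)} Types $p$ on $X$ and $p'$ on $X'$ with
$p|_{X\cap X'}=p'|_{X\cap X'}$ extend to a common type on $X\cup X'$.
\end{enumerate}
\end{observation}

\begin{proof}
Item (T1) follows from minimality and closure under intersection. If $p$ is a type
and $\emptyset\ne Q\subseteq p|_Y$ is definable, then $p\wedge Q$ is non-empty. So it
equals $p$, and $Q=p|_Y$. If $q\in[R|_Y]$, then $R\wedge q$ is non-empty, and any type
in it projects to $q$. This proves (T2), and (T3) is immediate. For (T4), take a type
inside the non-empty relation $p\wedge p'$.
\end{proof}

We can therefore project and join definable sets as we do with relations. We identify
a type $p$ with the definable set $\{p\}$, and write $\sol(\sI)$ for the set of types
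contained in the solution set of $\sI$. Given an injective $n$-tuple $\tup x$, the
notations $F|_{\tup x}$ and $R(\tup x)$ move definable sets from the entries of
$\tup x$ to $[n]$ and back. We need one more fact.
\begin{enumerate}[label=(T\arabic*),start=5]
\item Suppose that a map on variables sends every conjunct of one join of definable
sets bijectively onto a conjunct of a second join. If the second is non-empty, then
so is the first.
\end{enumerate}
Indeed, compose the map with an assignment taken from a type in the second join.

\subsection{FO-reductions and Ramsey theorems}

First-order reductions are those of~\cite{Imm}, so the input has built-in order and
arithmetic. We use the following published results, as well as Ramsey's theorem for
pairs.
\begin{itemize}
\item \emph{Deterministic reachability} is L-complete under first-order
reduction~\cite{Imm}. It asks whether a digraph has a path from $s$ to $t$ on which
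each arc is the only arc leaving its tail.
\item Circuits of constant depth for the parity of $N$ bits have size
$2^{N^{\Omega(1)}}$~\cite{Has}. In particular, no L-hard problem is first-order
definable.
\item \emph{Hales-Jewett theorem}~\cite{HJ}. A \emph{line} in $\Sigma^N$ is a word
$w\in(\Sigma\cup\{*\})^N$ containing $*$, and $w[\sigma]$ is obtained by replacing
every $*$ with $\sigma$. For every finite $\Sigma$ and every $c$ there is an $N$ such
that each $c$-coloring of $\Sigma^N$ is constant on $\{w[\sigma]:\sigma\in\Sigma\}$
for some line $w$.
\item \emph{Ne\v{s}et\v{r}il-R\"odl theorem}~\cite{NR77}, applied once for each
substructure. For every finite linearly ordered relational structure $\sG$ and every
$c$ there is a finite linearly ordered structure $\sH$ with the following property.
For each $c$-coloring of the subsets of $H$, there is an induced copy of $\sG$ in
which subsets inducing isomorphic ordered substructures have the same color.
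\end{itemize}

\section{Implications}\label{sect:impl}

\begin{definition}[Implication]
A \emph{cut} of arity $n$ is a pair $(R,S)$ of definable sets on $[n]$ with
$\emptyset\ne S\subsetneq R$. An \emph{implication} from a cut $(R,S)$ to a cut
$(R',S')$ is a definable set $F$, with two injective tuples $\tup x,\tup y$ of its
variables, such that
\begin{enumerate}[label=(I\arabic*)]
\item $F|_{\tup x}=R$ and $F|_{\tup y}=R'$,
\item $(F\wedge S(\tup x))|_{\tup y}=S'$,
\item $R(\tup x)$ and $S(\tup x)$ have the same projection to the variables shared by
$\tup x$ and $\tup y$.
\end{enumerate}
If one exists, we write $(R,S)\Rightarrow(R',S')$. The implication is
\emph{balanced} if $(R,S)=(R',S')$. We call $\sA$ \emph{unbalanced} if it has no
balanced implication.
\end{definition}

\begin{lemma}[Composition]\label{lem:compose}
The relation $\Rightarrow$ is transitive. Hence, if $\sA$ is unbalanced, it is a
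strict partial order on cuts.
\end{lemma}

\begin{proof}
Let $F$, with tuples $\tup x,\tup y$, go from $(R,S)$ to $(R',S')$. Let $G$, with
tuples $\tup y,\tup z$, go from $(R',S')$ to $(R'',S'')$. Rename variables so that
$F$ and $G$ share exactly the entries of $\tup y$. As $F|_{\tup y}=G|_{\tup y}$,
amalgamation shows that $F\wedge G$ projects onto $F$ and onto $G$. This gives (I1)
for $F\wedge G$ with tuples $\tup x,\tup z$. Similarly $F\wedge G\wedge S(\tup x)$
projects onto $G\wedge S'(\tup y)$, which gives (I2). A variable shared by $\tup x$
and $\tup z$ occurs in $\tup y$, which gives (I3).
\end{proof}

\subsection{Hardness results}

\begin{proposition}\label{prop:hard}
If $\sA$ has a balanced implication, then $\csp(\sA)$ is L-hard under first-order
reduction.
\end{proposition}

\begin{proof}
Let $F$, with tuples $\tup x,\tup y$, be an implication from $(R,S)$ to itself. Define
a partial injection $\theta$ on positions by $\theta(i)=j$ if $y_i=x_j$. Composing $F$
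with itself replaces $\theta$ by its powers. Some power is idempotent, and so it is
the identity on its domain. After projecting $F$ and reordering positions, we may
thus assume that $F=F(\tup z,\tup u,\tup v)$ with disjoint tuples,
$\tup x=(\tup z,\tup u)$ and $\tup y=(\tup z,\tup v)$. Fix $q\in R\setminus S$. By
(I3), some $q'\in S$ has the same projection to $\tup z$ as $q$.

Take an input $(G,s,t)$ of deterministic reachability with $n$ vertices. Define a
digraph $G'$ on the pairs $(a,i)$ with $0\le i<n$. It has an arc $(a,i)\to(b,i+1)$ if
$a=b=t$, or if $a\neq t$ and $b$ is the only out-neighbor of $a$. The input is
positive exactly when $s'=(s,0)$ reaches $t'=(t,n-1)$. The digraph $G'$ is acyclic,
its out-degrees are at most one, and $t'$ is a sink. So its underlying graph is a
forest, and $s'$ reaches $t'$ exactly when they lie in the same component.

Take one tuple $\tup z$, and a tuple $\tup u_a$ for each vertex $a$ of $G'$. Consider
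\[
S(\tup z,\tup u_{s'})\ \wedge\ q(\tup z,\tup u_{t'})\ \wedge
\bigwedge_{a\to b}F(\tup z,\tup u_a,\tup u_b).
\]
Replace each conjunct by a fixed instance defining it, with fresh auxiliary
variables. The resulting instance is first-order definable from the input.

If $s'$ reaches $t'$, then (I2) carries $S$ along the path. Since $q\notin S$, there
is no solution. Otherwise, root every component of the forest, taking $s'$ and $t'$
as the roots of theirs. Give $(\tup z,\tup u_{s'})$ the type $q'$, and give
$(\tup z,\tup u_a)$ the type $q$ for all other roots $a$. These types agree on
$\tup z$, so they can be amalgamated. By (I1), a type in $R$ at either end of an arc
extends to a type in $F$, whose projection to the other end is again in $R$.
Amalgamating arc by arc gives a type in the whole join, and hence a solution.

We have reduced the complement of an L-complete problem, and L is closed under
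complement.
\end{proof}

\subsection{Unbalanced structures}

Throughout this subsection $\sA$ is unbalanced. A set is \emph{small} if it has at
most $k$ elements. Non-empty definable sets $F_i$ on finitely many sets $V_i$ are
\emph{consistent} if $F_i|_X=F_j|_X$ for all $i,j$ and all small
$X\subseteq V_i\cap V_j$.

\begin{lemma}\label{lem:select}
If the $F_i$ are consistent, then there are consistent types $p_i\in F_i$.
\end{lemma}

\begin{proof}
Take a minimal consistent family of definable sets $G_i\subseteq F_i$. For a small
$X$ contained in some $V_i$, let $G_X$ be the common projection to $X$, and fix an
enumeration of $X$. If all $G_X$ are singletons, any choice of $p_i\in G_i$ works.
Suppose they are not.

Call $(X,S)$ a \emph{candidate} if $(G_X,S)$ is a cut and $S|_Y=G_Y$ for all
$Y\subsetneq X$. Candidates exist: take a minimal $X$ with $|G_X|\ge2$ and a singleton
$S\subseteq G_X$. By Lemma~\ref{lem:compose}, there is a candidate $(X,S)$ whose cut
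has no implication to the cut of any candidate. Put $G_i'=G_i\wedge S$ if
$X\subseteq V_i$, and $G_i'=G_i$ otherwise. These sets are non-empty.

Let $Y\subseteq V_i$ be small. If $X\subseteq Y$, then $G_i'|_Y=G_Y\wedge S$. We claim
that $G_i'|_Y=G_Y$ if $X\not\subseteq Y$. In a counterexample we have
$X\subseteq V_i$, and if $Y$ is minimal, then $(Y,G_i'|_Y)$ is a candidate. But then
$G_i$ is an implication from $(G_X,S)$ to $(G_Y,G_i'|_Y)$, where (I3) holds because
$X\cap Y\subsetneq X$. This contradicts the choice of $(X,S)$.

Thus $G_i'|_Y$ does not depend on $i$. The $G_i'$ form a strictly smaller consistent
family, a contradiction.
\end{proof}

For a homogeneous core, the next property comes for free. Here we derive it from the
growth bound.

\begin{lemma}\label{lem:arity}
Two types on the same set that agree on all small subsets are equal.
\end{lemma}

\begin{proof}
Otherwise, pass to a minimal subset on which they differ. We get two types on $[n]$,
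with $n>k$, that agree on all proper subsets. The join of their projections to proper
subsets is a definable set with at least two elements. Let $R$ be a minimal definable
subset of it with $|R|\ge2$. All members of $R$ agree on proper subsets of $[n]$, and
each non-empty definable subset of $R$ is a singleton or $R$ itself. By
Lemma~\ref{lem:compose}, there is $q\in R$ such that $(R,q)\Rightarrow(R,u)$ holds
for no $u\in R$. Fix $p\in R\setminus\{q\}$.

Take the variables $[n]\times[N]$. A \emph{transversal} is a tuple
$((1,t_1),\dots,(n,t_n))$. For each $u\in R$, fact (T5) applied to the map
$(i,j)\mapsto i$ gives a type $\hat u$ that projects to $u$ on every transversal.
Hence $\bigwedge_{\tup t}R(\tup t)$, the join over all transversals, projects onto $R$
on each of them.

Let $E$ be any set of transversals. Starting from this join, we first add the
conjuncts $p(\tup s)$ for $\tup s\in E$, and then the conjuncts $q(\tup s)$ for
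$\tup s\notin E$, one at a time. We claim that the current set $F$ always projects
onto $R$ on every transversal not yet treated.

Suppose this holds for $F$, and we add $u(\tup s)$, where $u\in\{p,q\}$. The new set
$F'$ is non-empty since $F|_{\tup s}=R$. If $F'|_{\tup t}\ne R$ for an untreated
$\tup t\ne\tup s$, then $F'|_{\tup t}$ is a single type $u'$. So $F$ is an implication
from $(R,u)$ to $(R,u')$, where (I3) holds because $\tup s$ and $\tup t$ share fewer
than $n$ variables. For $u=q$ this contradicts the choice of $q$. For $u=p$ we have
$\hat p\in F'$, so $u'=p$ and the implication is balanced. This proves the claim.

The final set is therefore non-empty. It contains a type that projects to $p$ on the
transversals in $E$ and to $q$ on all others. So there are at least $2^{N^n}$ types on
$nN$ variables. As $n>k$, this contradicts \eqref{eq:growth} for large $N$.
\end{proof}

Put $r=2+\sum_{n\le k}4^{o_n}$. This exceeds the number of cuts of arity at most $k$.
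In the next lemma it is important that the sets $V_i$ and $Z$ may be arbitrarily
large.

\begin{lemma}\label{lem:chain}
Let $F_0,\dots,F_r$ be definable sets on $V_0,\dots,V_r$. Assume that
$V_i\cap V_j=Z$ whenever $|i-j|\ge2$, that $Z\subseteq V_i$ for all $i$, and that all
$F_i|_Z$ equal one type $p$. If $F_0\wedge\dots\wedge F_{r-1}$ and
$F_1\wedge\dots\wedge F_r$ are non-empty, then so is $F_0\wedge\dots\wedge F_r$.
\end{lemma}

\begin{proof}
An \emph{unravelling} is a finite tree with nodes labeled by $0,\dots,r$, in which
every edge joins two labels $i-1,i$ and carries a small set
$X\subseteq V_{i-1}\cap V_i$. Give each node with label $i$ its own copy of $V_i$ and
$F_i$. For each edge, identify the copies of $X$ at its two ends. The \emph{value} of
the unravelling is the join of all the copies of the $F_i$.

\emph{Claim: every unravelling has a non-empty value.}
Take a counterexample with the fewest nodes. By (T5) and the assumption, both labels
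$0$ and $r$ occur. Follow a path from a node labeled $0$ to a node labeled $r$, and let
$e_i$ be its first edge between labels $i-1$ and $i$. The edges $e_1,\dots,e_r$ appear
in this order. Deleting them leaves subtrees with values $H_0,\dots,H_r$, where $e_i$
joins the subtrees of $H_{i-1}$ and $H_i$. Write $H_{[a,b]}=H_a\wedge\dots\wedge H_b$.
The sets $H_{[0,i-1]}$ and $H_{[i,r]}$ share exactly the small set $Y_i$ of variables
identified along $e_i$. By minimality, $H_{[0,r-1]}$ and $H_{[1,r]}$ are non-empty.
For $i\in[r]$, enumerate $Y_i$ and put
\[
R_i=H_{[1,r-1]}|_{Y_i},\qquad S_i=H_{[0,r-1]}|_{Y_i}.
\]
Then $\emptyset\ne S_i\subseteq R_i$. Take $q\in H_{[1,r]}$, so that
$q|_{Y_i}\in R_i$. If $q|_{Y_i}$ were in $S_i$, we could amalgamate a member of
$H_{[0,i-1]}$ with the projection of $q$ to the variables of $H_{[i,r]}$, and get a
member of $H_{[0,r]}$. Hence $(R_i,S_i)$ is a cut.

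For $i<r$, the set $H_{[1,r-1]}$ is an implication from $(R_i,S_i)$ to
$(R_{i+1},S_{i+1})$. Condition (I1) holds by definition. In (I2), the inclusion
$\supseteq$ is clear. Conversely, let $q\in H_{[1,r-1]}$ with $q|_{Y_i}\in S_i$. Its
projection to the variables of $H_{[i,r-1]}$, which include $Y_{i+1}$, amalgamates
with a member of $H_{[0,i-1]}$. So $q|_{Y_{i+1}}\in S_{i+1}$. For (I3), note that
$Y_i\cap Y_{i+1}$ consists of copies of variables in $V_{i-1}\cap V_{i+1}=Z$. They all
belong to a single node of the subtree of $H_i$, so their type is fixed by $p$.

By Lemma~\ref{lem:compose}, the $r$ cuts $(R_i,S_i)$ are distinct. This contradicts
the choice of $r$ and proves the claim.

Now fix $i$, and consider unravellings with a root labeled $i$. The value of each
projects on the root's copy of $V_i$ to a non-empty definable subset of $F_i$. Merging
the roots of two unravellings intersects these subsets. So there is a least such
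subset $G_i$. Let $|i-j|=1$ and let $X\subseteq V_i\cap V_j$ be small. Joining the
roots of the unravellings for $G_i$ and $G_j$ by an edge carrying $X$ shows that
$G_i\subseteq G_i\wedge G_j|_X$. By symmetry, $G_i|_X=G_j|_X$. For $|i-j|\ge2$, both
$G_i$ and $G_j$ project to $p$ on $V_i\cap V_j$. Thus the $G_i$ are consistent.

Lemma~\ref{lem:select} gives consistent types $p_i\in F_i$. By
Lemma~\ref{lem:arity}, $p_{i-1}$ and $p_i$ agree on all of $V_{i-1}\cap V_i$, which
equals $(V_0\cup\dots\cup V_{i-1})\cap V_i$. Successive amalgamation gives a member of
$F_0\wedge\dots\wedge F_r$.
\end{proof}

\begin{proposition}\label{prop:diam}
Let $\sI$ be an instance and $p$ a type on $Z\subseteq I$. Suppose that
$\sol(\sI)\wedge p$ is empty, but $\sol(\sI[I\setminus\{u\}])\wedge p$ is non-empty
for all $u\in I\setminus Z$. Then any two variables in $I\setminus Z$ are joined by a
path of length at most $r$ that avoids $Z$.
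\end{proposition}

\begin{proof}
Measure distances in the adjacency graph of $\sI$ with $Z$ deleted. Suppose that $v$
is at distance more than $r$ from $u$, possibly infinite. For $i<r$, let $V_i$ consist
of $Z$ and the variables at distance $i$ or $i+1$ from $u$. Let $V_r$ consist of $Z$
and the variables at distance at least $r$. Put $F_i=\sol(\sI[V_i])\wedge p$.

The variable $u$ lies only in $V_0$, and $v$ lies only in $V_r$. So
Lemma~\ref{lem:chain} applies, and $F_0\wedge\dots\wedge F_r$ is non-empty. Every
constraint lies within some $V_i$, so this join is $\sol(\sI)\wedge p$, a
contradiction.
\end{proof}

\section{Finite duality}\label{sect:duality}

\subsection{Ramsey covers}

A \emph{complex} $K$ is a finite set of vertices with a family of subsets, called
\emph{faces}, that contains all singletons and is closed under subsets. We write
$K[U]$ for the subcomplex induced on $U$. A \emph{morphism} maps every face
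injectively onto a face. Fix a complex $\Delta$. A complex \emph{over $\Delta$} comes
with a morphism $\lambda$ to $\Delta$, its \emph{labeling}. Morphisms between such
complexes must preserve labels.

\begin{definition}
A complex is \emph{tree-like} if it has a tree decomposition into faces. That is,
faces called \emph{bags} are assigned to the nodes of a tree so that every face lies
in a bag, and the bags containing any given vertex form a subtree. A complex $K$ over
$\Delta$ is \emph{$j$-tame} if, whenever $|U|\le j$, the complex $K[U]$ has a morphism
to a tree-like complex over $\Delta$.
\end{definition}

\begin{definition}
A morphism $f\colon K'\to K$ is \emph{$c$-Ramsey} if for every $c$-coloring $\chi'$ of
the faces of $K'$ there is a $c$-coloring $\chi$ of the faces of $K$ with the
following property. Each face $\sigma$ of $K$ is the image of a face $\sigma'$ of $K'$
such that $\chi'(\rho)=\chi(f(\rho))$ for all $\rho\subseteq\sigma'$.
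\end{definition}

Clearly, a composition of $c$-Ramsey morphisms is $c$-Ramsey.

\begin{lemma}\label{lem:cover}
For all $\Delta$, $c$ and $j\ge1$, there is a $j$-tame complex over $\Delta$ whose
labeling is $c$-Ramsey.
\end{lemma}

\begin{proof}
For $j=1$, take $\Delta$ itself. Given a $j$-tame $K$, we construct a $(j+1)$-tame
complex with a $c$-Ramsey morphism to $K$. Let $a_1,\dots,a_n$ be the non-empty faces
of $K$. We define complexes $P_0,\dots,P_n$, each with a morphism $f$ to $K$, through
which it is labeled. The complex $P_0$ is a disjoint union of simplices, one mapped
onto each face of $K$.

Suppose that $P_{i-1}$ is given, and write $a=a_i$. Let $\Sigma$ be the set of faces
of $P_{i-1}$ mapped onto $a$. For $\sigma\in\Sigma$ and $x\in a$, let $\sigma(x)$ be
the vertex of $\sigma$ mapped to $x$. Take $N$ from the Hales-Jewett theorem for
$\Sigma$ and $c$. For each line $w$, define an injective map $e_w$ on $P_{i-1}$.
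\begin{itemize}
\item If $f(v)\notin a$, then $e_w(v)$ is a new vertex $(w,v)$, called
\emph{private} to $w$.
\item If $f(v)=x\in a$, then $e_w(v)=(u_1,\dots,u_N)$, where $u_h=v$ if $w_h=*$, and
$u_h=w_h(x)$ otherwise.
\end{itemize}
The vertices and faces of $P_i$ are the images of those of $P_{i-1}$ under the maps
$e_w$, and $f(e_w(v))=f(v)$.

Each $e_w$ is an isomorphism onto an induced subcomplex. To see this, suppose that a
face $e_{w'}(\rho)$ with $w'\ne w$ lies in the image of $e_w$. It has no private
vertices. Its preimage under $e_w$ is its projection to any coordinate $h$ with
$w_h=*$. This projection is $\rho$ or a subset of $w'_h$, and so it is a face.

\emph{The morphism $P_n\to K$ is $c$-Ramsey.}
A word $(\sigma_1,\dots,\sigma_N)\in\Sigma^N$ determines the face
$\{(\sigma_1(x),\dots,\sigma_N(x)):x\in a\}$ of $P_i$, and the word $w[\sigma]$
determines $e_w(\sigma)$. Hence, for every $c$-coloring of the faces of $P_i$, some
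$e_w$ sends all faces over $a_i$ to faces of one color. Start with a coloring of
$P_n$, and pull it back along such maps for $i=n,\dots,1$. We obtain a morphism
$e\colon P_0\to P_n$, commuting with $f$, such that the color of $e(\rho)$ depends
only on $f(\rho)$. This defines the required coloring of $K$.

\emph{Every $P_i$ is $(j+1)$-tame.}
We use induction on $i$, noting that $P_0$ is tree-like. Let $U$ be a set of at most
$j+1$ vertices of $P_i$. If $f(U)\subseteq a$, then $f$ maps $P_i[U]$ to the simplex
on $a$. Otherwise $U$ contains a vertex private to some line $w$. If $U$ lies in the
image of $e_w$, we use the induction hypothesis.

In the remaining case, let $U_1$ be the part of $U$ in the image of $e_w$. Let $U_2$
be $U$ without the vertices private to $w$. Both are proper subsets of $U$, and every
face of $P_i[U]$ lies in one of them. Since $K$ is $j$-tame, for $s=1,2$ there is a
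morphism $g_s$ from $K[f(U_s)]$ to a tree-like complex $T_s$. The set
$b=f(U_1\cap U_2)$ is contained in $a$, so it is a face of $K$. Take disjoint copies
of $T_1$ and $T_2$, and identify $g_1(x)$ with $g_2(x)$ for $x\in b$. The result is a
complex over $\Delta$. It is tree-like: join the two decompositions by an edge between
bags containing $g_1(b)$ and $g_2(b)$. The maps $g_s\circ f$ on $U_s$ together give a
morphism from $P_i[U]$ to this complex.
\end{proof}

Let $\sD$ be an instance, $\Delta$ a complex with vertex set $D$, and $K$ a complex
over $\Delta$. The \emph{cover} $K*\sD$ is the instance on the vertices of $K$ in
which a relation holds on $\tup v$ if the entries of $\tup v$ form a face and the
relation holds on $\lambda(\tup v)$ in $\sD$. On each face, $\lambda$ is an isomorphism
of induced substructures. Morphisms over $\Delta$ are homomorphisms between covers.

\begin{lemma}\label{lem:descent}
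Let $\csp(\sA)$ be in SNP, with sentence $\Phi$. For all $\sD$ and $\Delta$ there is a
$c$ with the following property. If $K$ has a $c$-Ramsey labeling and $K*\sD$ is
satisfiable, then each face $\sigma$ of $\Delta$ carries an expansion $\sE_\sigma$ of
$\sD[\sigma]$ that satisfies $\Phi$, and $\sE_\sigma[\rho]=\sE_\rho$ for all
$\rho\subseteq\sigma$.
\end{lemma}

\begin{proof}
Let the colors be the $\tau'$-structures on faces of $\Delta$. Take an expansion of
$K*\sD$ satisfying $\Phi$. Color each face $\rho$ of $K$ by the structure induced on
it, transported to $\lambda(\rho)$. Let $\sE_\sigma$ be the resulting color of a face
$\sigma$ of $\Delta$. The face $\sigma'$ provided by the Ramsey property shows that
$\sE_\sigma$ expands $\sD[\sigma]$ and induces $\sE_\rho$ on each
$\rho\subseteq\sigma$. It satisfies $\Phi$ because $\Phi$ is universal.
\end{proof}

\subsection{Tame covers are satisfiable}

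In a \emph{walk} in a complex, consecutive vertices lie in a common face. Fix $t$
such that every coloring of the pairs in $[t]$ with $\ell^{2r}$ colors has a
monochromatic set of size four.

\begin{lemma}\label{lem:walks}
Let $u_1,\dots,u_t$ be vertices of a tree-like complex whose faces have at most $\ell$
elements. For $h<i$, let $Q_{hi}$ be a walk from $u_h$ to $u_i$ of length at most $r$.
Then $Q_{hi}$ meets $Q_{h'i'}$ for some $h<i<h'<i'$.
\end{lemma}

\begin{proof}
Root the decomposition, and let $\beta(x)$ be the bag closest to the root that
contains $x$. If $x$ and $y$ lie in a common face, then $y\in\beta(x)$ or
$x\in\beta(y)$. Let $\Lambda(u)$ be the set of vertices reachable from $u$ by $r$
moves, each going from a vertex $x$ to an element of $\beta(x)$. Since
$x\in\beta(x)$, this includes the vertices reachable by fewer moves. Also
$|\Lambda(u)|\le\ell^r$.

Take a shortest walk from $u_h$ to $u_i$ that uses only vertices of $Q_{hi}$. Orient
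each of its steps as $x\to y$ with $y\in\beta(x)$. No inner vertex $x$ has two
outgoing steps, since its two neighbors would lie in the face $\beta(x)$ and the walk
could be shortened. So all steps point towards one vertex $z_{hi}$, which lies on
$Q_{hi}$ and in $\Lambda(u_h)\cap\Lambda(u_i)$.

Enumerate each $\Lambda(u_i)$. Color the pair $h<i$ by the positions of $z_{hi}$ in
$\Lambda(u_h)$ and in $\Lambda(u_i)$. If $h<i<h'<i'$ is monochromatic, then
$z_{hi}=z_{hi'}=z_{h'i'}$.
\end{proof}

Define $s_0=0$ and $s_i=s_{i-1}+i(r+1)$ for $i\in[t]$. Going downwards, define
$m_t=0$ and $m_{i-1}=s_i+o_{s_i}m_i$. Finally, put $m=\max(m_0,\ell)$. This number is
computable from $C$, $k$ and $\ell$.

\begin{proposition}\label{prop:tame}
Let $\sA$ be unbalanced and let $\sD$ be $m$-satisfiable. Let $\Delta$ be the complex
of all subsets of $D$ with at most $\ell$ elements. Then $K*\sD$ is satisfiable for
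every $s_t$-tame complex $K$ over $\Delta$.
\end{proposition}

\begin{proof}
Suppose that $\sI=K*\sD$ is unsatisfiable. We need two notions.

A type $p$ on $Z\subseteq D$ is \emph{$n$-good} if $\sol(\sD[Z\cup U])\wedge p$ is
non-empty for every $U\subseteq D$ with $|U|\le n$. The unique type on the empty set
is $m_0$-good. We claim:
\begin{enumerate}[label=(\alph*)]
\item If $p$ on $Z$ is $m_{i-1}$-good, $Z\subseteq Z'\subseteq D$ and $|Z'|\le s_i$,
then $p$ extends to an $m_i$-good type on $Z'$.
\end{enumerate}
Otherwise, for each extension $q$ of $p$ to $Z'$, choose a set $U_q$ showing that $q$
is not $m_i$-good. The set $U=Z'\cup\bigcup_qU_q$ has at most $m_{i-1}$ elements. So
some type in $\sol(\sD[U])$ extends $p$. Its projection $q$ to $Z'$ contradicts the
choice of $U_q$.

For $Z\subseteq D$ and a set $W$ of vertices of $K$ with labels outside $Z$, let
$\sI(W,Z)$ be the image of $\sI[W\cup\lambda^{-1}(Z)]$ under the map that fixes $W$
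and sends each $v\in\lambda^{-1}(Z)$ to $\lambda(v)$. Its domain is the disjoint union
of $W$ and $Z$. Call $W$ \emph{bad} for a type $p$ on $Z$ if
$\sol(\sI(W,Z))\wedge p$ is empty. Then:
\begin{enumerate}[label=(\alph*),start=2]
\item If $p$ is $0$-good, then the empty set is not bad for $p$. Indeed, all
constraints of $\sI(\emptyset,Z)$ are constraints of $\sD[Z]$.
\item If $W$ is bad for $p$, and $p'$ extends $p$ to $Z'\supseteq Z$, then
$W'=W\setminus\lambda^{-1}(Z')$ is bad for $p'$. Indeed, applying $\lambda$ on
$W\setminus W'$ and fixing all other variables is a homomorphism
$\sI(W,Z)\to\sI(W',Z')$.
\item If $W$ is a minimal bad set for $p$, then any two of its vertices are joined by
a walk in $K[W]$ of length at most $r$. This is Proposition~\ref{prop:diam} applied to
$\sI(W,Z)$.
\end{enumerate}

We now construct sets $Z_0\subseteq\dots\subseteq Z_t$ with $|Z_i|\le s_i$, an
$m_i$-good type $p_i$ on each $Z_i$, and sets $W_0\supseteq\dots\supseteq W_t$ such
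that $W_i$ is a minimal bad set for $p_i$. Start with $Z_0=\emptyset$. A bad set
exists because $\sI$ is unsatisfiable.

In round $i\in[t]$, use (b) to choose $v_i\in W_{i-1}$. For each $h<i$, both $v_h$ and
$v_i$ lie in $W_{h-1}$. By (d), they are joined by a walk $Q_{hi}$ in $K[W_{h-1}]$ of
length at most $r$. Obtain $Z_i$ from $Z_{i-1}$ by adding the labels of $v_i$ and of
all vertices on these $i-1$ walks. Then $|Z_i|\le s_i$. Choose $p_i$ extending
$p_{i-1}$ by (a), and choose $W_i\subseteq W_{i-1}\setminus\lambda^{-1}(Z_i)$ by (c).

If $h<i<h'<i'$, then the labels on $Q_{hi}$ lie in $Z_i\subseteq Z_{h'-1}$, while
$Q_{h'i'}$ lies in $W_{h'-1}$. So these two walks have no label in common. All the
walks together use at most $s_t$ vertices. By tameness, the subcomplex induced on
them has a morphism to a tree-like complex over $\Delta$. This morphism preserves
labels, so the images of $Q_{hi}$ and $Q_{h'i'}$ are disjoint whenever $h<i<h'<i'$.
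This contradicts Lemma~\ref{lem:walks}.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proposition}\label{prop:duality}
If $\sA$ is unbalanced and $\csp(\sA)$ is in SNP, then every $m$-satisfiable instance
is satisfiable.
\end{proposition}

\begin{proof}
Let $\sD$ be $m$-satisfiable, and let $\Delta$ be as in Proposition~\ref{prop:tame}.
Take $c$ from Lemma~\ref{lem:descent}. By Lemma~\ref{lem:cover}, there is an
$s_t$-tame $K$ with a $c$-Ramsey labeling. The cover $K*\sD$ is satisfiable by
Proposition~\ref{prop:tame}. So Lemma~\ref{lem:descent} gives compatible structures
$\sE_\sigma$ on all subsets of $D$ of size at most $\ell$. Since the arities in
$\tau'$ are at most $\ell$, they are the induced substructures of a single expansion
of $\sD$. Since $\Phi$ is universal with at most $\ell$ variables, this expansion
satisfies $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
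By Observation~\ref{obs:reduct}, it suffices to prove Theorem~\ref{thm:general}. If
$\sA$ has a balanced implication, then $\csp(\sA)$ is L-hard by
Proposition~\ref{prop:hard}. If not, then $\sA$ has finite duality by
Proposition~\ref{prop:duality}. The cases exclude each other because no L-hard problem
is first-order definable.
\end{proof}

\subsection{Finite boundedness is needed}

We use Henson digraphs, a standard source of non-dichotomies~\cite{BG}.

\begin{proposition}\label{prop:henson}
There is a homogeneous digraph whose CSP is neither first-order definable nor L-hard
under first-order reduction.
\end{proposition}

\begin{proof}
By~\cite{Hen}, there is an infinite family of finite tournaments none of which embeds
into another. For any subfamily, some homogeneous digraph embeds exactly the finite
oriented graphs that omit the subfamily. Choose members $T_1,T_2,\dots$ of sizes
$n_1,n_2,\dots$ with $n_1\ge3$ and $n_{i+1}>2^{n_i^2}$, and let $\sA$ be the
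corresponding digraph. An instance is satisfiable exactly when it has no loop, no
$2$-cycle and no copy of any $T_i$.

Each $T_i$ is unsatisfiable but $(n_i-1)$-satisfiable, so $\sA$ does not have finite
duality. By Rossman's theorem~\cite{Ros}, first-order definable CSPs have finite
duality~\cite[Theorem~5.6.2]{Bod}. Hence $\csp(\sA)$ is not first-order definable.

If $\csp(\sA)$ were L-hard, then circuits of constant depth and polynomial size would
reduce the parity of $N$ bits to instances with at most $N^d$ variables, for a fixed
$d$. Let $N=2^{n_i}$ with $n_i\ge d$. These instances are too small to contain $T_j$
for $j>i$. Their satisfiability is therefore tested by a constant-depth circuit of
size $N^{O(n_i)}=N^{O(\log N)}$. This contradicts the lower bound for parity.
\end{proof}

\section{Deciding first-order definability}\label{sect:decide}

From the input of Theorem~\ref{thm:decide} we compute $\Phi$, $\ell$, $C$ and $k$ as
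in Observation~\ref{obs:reduct}, and then $m$. We show that a first-order definable
CSP has a certificate of bounded size.

For $n\le\ell$, an $n$-ary \emph{pattern} is a connected instance $\sE$ with at most
$m$ variables, together with a non-empty partial map $\eta$ from $E$ to $[n]$. It
\emph{holds} at an injective $n$-tuple $\tup x$ in $\sI$ if some homomorphism
$\sE\to\sI$ sends $e$ to $x_{\eta(e)}$ whenever $\eta(e)$ is defined. The
\emph{profile} of $\tup x$ consists of $n$ and the set of patterns, up to
isomorphism, that hold at $\tup x$. It determines the constraints on $\tup x$ and the
profiles of all subsequences of $\tup x$. Keeping one witness for each pattern, we can
compute an $M$ such that every tuple keeps its profile in some induced subinstance
with at most $M$ variables.

\begin{definition}[Rule]
A \emph{rule} assigns a $\tau'$-structure on $[n]$ to each set of $n$-ary patterns,
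for $n\le\ell$. It thereby places a structure on the entries of every injective tuple
$\tup x$ of length at most $\ell$. The rule is \emph{valid} if the following holds for
all such $\tup x$ in every satisfiable instance $\sI$ with at most $M$ variables. The
structure placed on $\tup x$ expands the one induced by $\sI$, satisfies $\Phi$, and
induces on each subsequence of $\tup x$ the structure placed on that subsequence.
\end{definition}

\begin{proposition}\label{prop:rule}
$\csp(\sA)$ is first-order definable if and only if there is a valid rule.
\end{proposition}

\begin{proof}
Suppose that there is a valid rule, and let $\sD$ be $M$-satisfiable. Order $D$
linearly, and apply the rule to all increasing tuples of length at most $\ell$. Each
of them keeps its profile in a satisfiable subinstance with at most $M$ variables. So
the resulting structures are compatible and form an expansion of $\sD$ satisfying
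$\Phi$. Thus $\sA$ has finite duality.

Conversely, let $\csp(\sA)$ be first-order definable. By
Propositions~\ref{prop:hard} and~\ref{prop:duality}, all $m$-satisfiable instances are
satisfiable.

We first show that, among satisfiable instances $\sI$, the profile of $\tup x$
determines $\sol(\sI)|_{\tup x}$. Let $\tup x$ have the same profile in two
satisfiable instances $\sI$ and $\sI'$. Let $p$ be a type outside
$\sol(\sI)|_{\tup x}$, defined by an instance $\sJ$ that shares only $\tup x$ with
$\sI$ and with $\sI'$. The union $\sI\cup\sJ$ is unsatisfiable, so it has a connected
unsatisfiable induced subinstance $\sE$ with at most $m$ variables. Every component of
$\sI[E\cap I]$ meets $\tup x$, since otherwise it would be all of $\sE$, and $\sI$ is
satisfiable. These components are therefore patterns that hold at $\tup x$ in $\sI$,
and hence in $\sI'$. This gives a homomorphism $\sE\to\sI'\cup\sJ$. So $p$ is outside
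$\sol(\sI')|_{\tup x}$, and the assertion follows by symmetry.

Let $\sG$ be the disjoint union of all linearly ordered satisfiable instances with at
most $M$ variables, up to isomorphism, with an order extending theirs. It is
satisfiable. Since patterns are connected, a tuple within one summand has the same
profile in $\sG$ as in that summand. Expand $\sG$ to $\sG^+$ by relations that record
$\sol(\sG)|_{\tup x}$ for every increasing tuple $\tup x$, and also the profile of
$\tup x$ if its length is at most $\ell$. By the previous paragraph, increasing tuples
with the same profile induce isomorphic substructures of $\sG^+$.

Apply the Ne\v{s}et\v{r}il-R\"odl theorem to $\sG^+$, taking as colors the
$\tau'$-structures on the sets $[n]$ with $n\le\ell$. We get $\sH$, and we may delete
its elements that lie in no induced copy of $\sG^+$. Let $\sD$ be the $\tau$-reduct of
$\sH$. Let the faces of $\Delta$ be the subsets of the induced copies of $\sG^+$. On
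each face $\sigma$, the relations of $\sH$ record a non-empty definable set
$F_\sigma\subseteq\sol(\sD[\sigma])$, and $F_\sigma|_\rho=F_\rho$ for
$\rho\subseteq\sigma$. It follows that $T*\sD$ is satisfiable for every tree-like $T$
over $\Delta$. Indeed, going down the decomposition, choose for each bag $\beta$ a
type from the copy of $F_{\lambda(\beta)}$ on $\beta$ that agrees with the choice for
its parent, and amalgamate.

Take $c$ from Lemma~\ref{lem:descent}, and an $m$-tame $K$ with a $c$-Ramsey labeling
from Lemma~\ref{lem:cover}. Then $K*\sD$ is $m$-satisfiable, and hence satisfiable.
Lemma~\ref{lem:descent} gives structures $\sE_\sigma$. Color each face $\sigma$ with
at most $\ell$ elements by $\sE_\sigma$, transported to $[|\sigma|]$ along the order,
and color all other subsets of $H$ arbitrarily. In some copy of $\sG^+$, the color of
an increasing tuple of length at most $\ell$ depends only on its profile in $\sG$.
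This defines a rule, with arbitrary values on the sets of patterns that do not occur.
The rule is valid: any satisfiable instance with at most $M$ variables, ordered so
that a given tuple is increasing, is a summand of $\sG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
There are finitely many rules, and they can be listed. Validity is a finite check,
since satisfiability of an instance can be decided using $\Phi$. Now apply
Proposition~\ref{prop:rule}.
\end{proof}

\section{Summary and Future Work}

Every CSP in the scope of the Bodirsky-Pinsker conjecture is first-order definable or
L-hard. The dividing line is the existence of a balanced implication, and it is
decidable. Proposition~\ref{prop:henson} shows that SNP cannot be removed from
Theorem~\ref{thm:general}. We do not know whether the other assumption can be
weakened.

\begin{rquestion}
Let $\sA$ be $\omega$-categorical, with $\csp(\sA)$ in SNP. Must $\csp(\sA)$ be
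first-order definable or L-hard?
\end{rquestion}

The rate of growth is used only in Lemma~\ref{lem:arity}, so it would suffice to
derive that lemma, for some $k$, from SNP. It also remains to find the complexity of
the decision problem in Theorem~\ref{thm:decide}.

\end{document}
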